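\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\VS}{\mathbf{S}}
\newcommand{\Descd}{\mathbf{Descd}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\shuffle}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}

\begin{document}

\title[The dendriform descent algebra]{First letters and the dendriform descent algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Splitting a shuffle product according to the origin of its first letter is an old idea, due to Eilenberg and Mac Lane \cite{EM} and to Sch\"utzenberger \cite{schutz}. Another classical idea, central to the theory of free Lie algebras, is to study a graded bialgebra through its descent algebra, which is generated under convolution by the graded projections \cite{patJA,reutenauer}. Foissy and Patras combined the two in \cite{FP}. They introduced the algebra $\Descd$ generated by the graded projections of a shuffle algebra under the two halves of the convolution product. Their main theorem says that $\Descd$ is the free dendriform algebra on the projections $\pi_n$ onto the letters of weight $n$, and that the $\pi_n$ form a basis of its dendriform primitive elements.

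Their proof checks four compatibility relations between half-products and half-coproducts, shows that $\Descd$ is stable under the latter, and applies Foissy's rigidity theorem for bidendriform bialgebras \cite{Foissy}. A second route can be assembled from the literature. Loday described free dendriform algebras by planar binary trees \cite{lod}, Loday and Ronco embedded the algebra of trees in that of permutations \cite{LR} (see also \cite{HNT}), and Novelli and Thibon observed that the colored permutations of length one likewise generate a free dendriform algebra \cite{NT}. This accounts for freeness. For the primitive elements, this route still needs the compatibility relations, together with the determination in \cite{Foissy} of the dendriform primitive elements of a free dendriform algebra.

The purpose of this article is to prove the whole theorem from the definitions, over any field. We use a single computation: the product $u\succ\pi_n\prec v$ is the sum of the permutations with a given first entry, whose smaller entries form $u$ and whose larger entries form $v$. These sums have disjoint supports, which gives freeness. One cut of one of their terms then determines the primitive elements. The proof needs no compatibility relation, no rigidity theorem, no antipode and no model of the free dendriform algebra.

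The decomposition at the first entry is the root step of the tree constructions of \cite{LR,HNT}, and our freeness argument is the one underlying these works, with the trees removed. The step which we believe to be new is Lemma~\ref{cut}; it replaces the bidendriform theory. For completeness, a last and independent section gives a short proof of the other theorem of \cite{FP}, Chapoton's rigidity theorem for shuffle bialgebras. References serve only for attribution: no proof below relies on them.

\section{Shuffles}

We work over a field $K$. A \emph{dendriform algebra} is a vector space $D_+$ with two bilinear products $\prec$ and $\succ$, of sum $\star$, such that
\begin{equation}\label{dend}
\begin{gathered}
(x\prec b)\prec c=x\prec(b\star c),\qquad c\succ(a\succ x)=(c\star a)\succ x,\\
(a\succ x)\prec b=a\succ(x\prec b).
\end{gathered}
\end{equation}
We write $a\succ x\prec b$ for the last expression. We put $D=K\un\oplus D_+$, where $\un$ is a unit for $\star$ and $\un\succ x=x\prec\un=x$ for $x\in D_+$. The relations (\ref{dend}) then hold for all $x\in D_+$ and $a,b,c\in D$. The next lemma is the easy part of Loday's description of free dendriform algebras \cite{lod}.

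\begin{lemma}\label{span}
If a family $(g_n)$ generates the dendriform algebra $D_+$, then the elements $a\succ g_n\prec b$, with $a,b\in D$, span $D_+$.
\end{lemma}

\begin{proof}
Their span contains the $g_n$. It is a dendriform subalgebra, because
$$c\succ(a\succ g_n\prec b)=(c\star a)\succ g_n\prec b,\qquad (a\succ g_n\prec b)\prec c=a\succ g_n\prec(b\star c).$$
Hence it is $D_+$.
\end{proof}

Let $X=\coprod_{n\geq1}X_n$ be an alphabet. The letters of $X_n$ have \emph{weight} $n$, and weights add along words. Let $Sh(X)$ be the vector space with basis the words on $X$, including the empty word $\un$, and let $\shuffle$ be the shuffle product. For a letter $x$ and words $a,b$, put
$$xa\prec b=b\succ xa=x\,(a\shuffle b).$$
The span $Sh_+(X)$ of the nonempty words is then a dendriform algebra: the relations (\ref{dend}) sort the shuffles of three words according to which word supplies the first letter.

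Let $E_+$ be the space of linear maps $Sh(X)\to Sh_+(X)$ that vanish on $\un$. For $f,g\in E_+$ and a word $w$, put
$$(f\prec g)(w)=\sum_{w=ab}f(a)\prec g(b),\qquad (f\succ g)(w)=\sum_{w=ab}f(a)\succ g(b),$$
where $a$ and $b$ are nonempty. Summing the relations (\ref{dend}) of $Sh_+(X)$ over the factorizations of $w$ into three nonempty words shows that $E_+$ is a dendriform algebra.

\medskip
{\bf Notations.} Let $p_n$ be the projection that fixes the words of weight $n$ and kills the others. For $n\geq1$, let $\pi_n$ be the projection that fixes the letters of weight $n$ and kills all other words. We identify the unit $\un$ of $E=K\un\oplus E_+$ with $p_0$.

\medskip
For a letter $x$ and words $a,b$ we have $a\succ x\prec b=x\,(a\shuffle b)$. Hence, for all $f,g\in E$,
\begin{equation}\label{key}
(f\succ\pi_n\prec g)(w)=\sum_{w=axb,\ x\in X_n}x\,\bigl(f(a)\shuffle g(b)\bigr),
\end{equation}
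where $a$ and $b$ may now be empty.

\section{Graded permutations}

As in \cite{FP}, we assume that every $X_n$ is infinite. This assumption is dropped in the last section.

\begin{defi}
A graded permutation of length $k\geq0$ is a permutation $w=w(1)\ldots w(k)$ of $\{1,\ldots,k\}$ in which each entry carries a positive integer, its weight. It acts on $Sh(X)$ by
$$x_1\ldots x_k\longmapsto x_{w(1)}\ldots x_{w(k)}$$
when each letter $x_j$ has the weight carried by the entry $j$, and by zero on all other words.
\end{defi}

We write the weights as subscripts; they form the second row of the biwords of \cite{FP}. Thus $1_n$ acts as $\pi_n$, and the empty permutation as $\un$.

These operators are linearly independent. Indeed, given $w$, choose a word $a$ with distinct letters that $w$ does not kill. Every other graded permutation sends $a$ to zero or to a different word. We therefore regard the space $\VS=K\un\oplus\VS_+$ with basis the graded permutations as a subspace of $E$. We call $V$ the subspace with basis $(\pi_n)_{n\geq1}$.

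\medskip
{\bf Notations.} We write $v[j]$ for $v$ with $j$ added to each entry, the weights being unchanged. For graded permutations $u,v$, with $u$ of length $k$, and for $n\geq1$, put
$$C(u,n,v)=\{\,(k+1)_n\,s\ :\ s\text{ is a shuffle of }u\text{ and }v[k+1]\,\}.$$
Each nonempty graded permutation lies in exactly one of these sets: its first entry gives $k$ and $n$, the smaller entries give $u$, and the larger entries give $v$.

\begin{lemma}\label{first}
For all graded permutations $u,v$ and all $n\geq1$,
$$u\succ\pi_n\prec v=\sum_{w\in C(u,n,v)}w.$$
In particular, $m(u\otimes\pi_n\otimes v)=u\succ\pi_n\prec v$ defines an injective linear map $m:\VS\otimes V\otimes\VS\to\VS_+$.
\end{lemma}

\begin{proof}
Let $k,l$ be the lengths of $u,v$. By (\ref{key}), the left side sends a word $axb$, with $a$ of length $k$, $x\in X_n$ and $b$ of length $l$, to $x\,(u(a)\shuffle v(b))$, and it kills all other words. So does the right side. The map $m$ is injective because the sets $C(u,n,v)$ are nonempty and pairwise disjoint.
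\end{proof}

{\bf Example.} For weights $a,b,c,n$,
$$1_a\succ\pi_n\prec 2_b1_c=2_n1_a4_b3_c+2_n4_b1_a3_c+2_n4_b3_c1_a.$$

\section{Cuts of graded permutations}

If $a$ is a sequence of $k$ distinct weighted integers, its \emph{standardization} $\std(a)$ is obtained by renumbering its entries by $1,\ldots,k$, keeping their relative order and their weights. The two half-coproducts of \cite{FP} are the following.

\begin{defi}
A cut of a graded permutation $w$ is a factorization $w=ab$ into two nonempty sequences. The linear maps $\Delta_\prec,\Delta_\succ:\VS_+\to\VS_+\otimes\VS_+$ are the sums over cuts
$$\Delta_\prec(w)=\sum_{\substack{w=ab\\ 1\text{ lies in }a}}\std(a)\otimes\std(b),\qquad
\Delta_\succ(w)=\sum_{\substack{w=ab\\ 1\text{ lies in }b}}\std(a)\otimes\std(b).$$
An element of $\VS_+$ is dendriform primitive if both maps vanish on it.
\end{defi}

\begin{lemma}\label{cut}
The dendriform primitive elements in the image of $m$ are exactly the elements of $V$.
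\end{lemma}

\begin{proof}
The element $\pi_n=m(\un\otimes\pi_n\otimes\un)$ has no cut, so it is dendriform primitive. Conversely, let $z$ be a dendriform primitive element in the image of $m$. By Lemma~\ref{first}, its support (the set of graded permutations with nonzero coefficient in $z$) is a union of sets $C(u,n,v)$.

Suppose that some element of the support has first entry greater than $1$, and let $k+1$ be the least such first entry. The support contains a set $C(u,n,v)$ with $u$ of length $k\geq 1$, so it contains
$$w=(k+1)_n\ v[k+1]\ u.$$
The cut just before $u$ contributes the tensor $T=(1_n\,v[1])\otimes u$ to $\Delta_\succ(w)$.

Let $w'=ab$ be any cut of an element of the support that contributes $T$ to $\Delta_\succ(w')$. The entry $1$ lies in $b$, so $w'(1)>1$, and hence $w'(1)\geq k+1$. As $\std(a)=1_n\,v[1]$, the first entry of $a$ is its smallest. The entries $1,\ldots,k$ therefore all lie in $b$, which has length $k$. It follows that $b=\std(b)=u$ and $a=\std(a)[k]$. This is the cut of $w$ already found. So the coefficient of $T$ in $\Delta_\succ(z)$ is the coefficient of $w$ in $z$, which contradicts $\Delta_\succ(z)=0$.

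Every element of the support thus begins with $1$, and we can write $z=\sum_{n,v}\lambda_{n,v}\,1_n\,v[1]$. The part of $\Delta_\prec(z)$ whose left factor has length one is $\sum_{n}\sum_{v\neq\un}\lambda_{n,v}\,\pi_n\otimes v$. Since it vanishes, $\lambda_{n,v}=0$ for $v\neq\un$, and $z\in V$.
\end{proof}

{\bf Remark.} The restriction to the image of $m$ is what puts $w$ in the support, and it cannot be omitted. With all weights equal, $213-312$ is dendriform primitive.

\section{The dendriform descent algebra}

\begin{defi}
The dendriform descent algebra is $\Descd=K\un\oplus\Descd_+$, where $\Descd_+$ is the dendriform subalgebra of $E_+$ generated by the $p_n$, $n\geq1$.
\end{defi}

\begin{theo}[Foissy--Patras]\label{main}
The algebra $\Descd$ is contained in $\VS$. The $\pi_n$, $n\geq1$, generate it freely as a dendriform algebra, and they form a basis of the space of its dendriform primitive elements.
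\end{theo}

\begin{proof}
\emph{Generation.} By (\ref{key}), $\pi_i\prec p_{n-i}$ is the projection on the words of weight $n$ whose first letter has weight $i$. Hence
$$p_n=\pi_n+\sum_{i=1}^{n-1}\pi_i\prec p_{n-i}.$$
By induction on $n$, the families $p_1,\ldots,p_n$ and $\pi_1,\ldots,\pi_n$ generate the same dendriform subalgebra. So the $\pi_n$ generate $\Descd_+$.

\emph{Freeness.} Let $F_+$ be the free dendriform algebra on symbols $g_n$, $n\geq1$, and let $W$ be the span of these symbols. Grade $F=K\un\oplus F_+$ by giving $g_n$ degree $n$. Let $\phi:F\to\Descd$ be the surjective morphism with $\phi(\un)=\un$ and $\phi(g_n)=\pi_n$. It maps $W$ isomorphically onto $V$.

We show by induction on $N$ that $\phi$ maps $F_{\leq N}$ injectively into $\VS$, the case $N=0$ being clear. By Lemma~\ref{span} and homogeneity, any $z\in F_{\leq N}$ can be written
$$z=\lambda\un+\sum_j a_j\succ g_{n_j}\prec b_j,\qquad a_j,b_j\in F_{<N}.$$
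Put $t=\sum_j a_j\otimes g_{n_j}\otimes b_j$. By induction, $\phi^{\otimes3}$ maps $F_{<N}\otimes W\otimes F_{<N}$ injectively into $\VS\otimes V\otimes\VS$, and
\begin{equation}\label{image}
\phi(z)=\lambda\un+m\bigl(\phi^{\otimes3}(t)\bigr)\in K\un\oplus\VS_+.
\end{equation}
If $\phi(z)=0$, then $\lambda=0$, and $t=0$ because $m$ is injective. Thus $z=0$.

\emph{Primitive elements.} By (\ref{image}), $\Descd_+$ lies in the image of $m$. It contains $V$, so Lemma~\ref{cut} shows that its space of dendriform primitive elements is $V$.
\end{proof}

The enumeration given in \cite{FP} follows as well.

\begin{cor}
Grade $\Descd$ by the total weight of graded permutations. Its generating series is
$$H(x)=\frac{1-x-\sqrt{(1-x)(1-5x)}}{2x}=1+x+3x^2+10x^3+36x^4+\cdots$$
\end{cor}

\begin{proof}
By Lemmas~\ref{span} and~\ref{first}, $m$ restricts to a weight-preserving bijection from $\Descd\otimes V\otimes\Descd$ to $\Descd_+$. Hence $H=1+\frac{x}{1-x}H^2$, and the series above is the only power series solution of this equation.
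\end{proof}

\section{Shuffle bialgebras and rigidity}

A \emph{graded connected shuffle bialgebra} is a graded space $A=\bigoplus_{n\geq0}A_n$, with $A_0=K\un$, carrying two structures. First, $A_+=\bigoplus_{n\geq1}A_n$ is a graded dendriform algebra in which $x\succ y=y\prec x$; we write $\shuffle$ for $\star$. Second, $A$ has a graded, coassociative and counital coproduct $\Delta(x)=x'\otimes x''$, with $\Delta(\un)=\un\otimes\un$ and
\begin{equation}\label{compat}
\Delta(x\prec y)=\un\otimes(x\prec y)+(x'\prec y')\otimes(x''\shuffle y'')\qquad(x,y\in A_+).
\end{equation}
Here $\un\prec a=0$ for every $a\in A$. The basic example is $Sh(X)$ with the deconcatenation coproduct, for any graded alphabet $X$.

The next theorem is due to Chapoton \cite{Chap}; see also Ronco \cite{ronco} and the appendix of Burgunder \cite{burg}. In \cite{FP} it is derived from Theorem~\ref{main} through an idempotent built from the antipode. It can also be obtained by splitting off a first letter. The ingredients are known: the bijectivity of the map $\mu$ below is a case of the fundamental theorem on Hopf modules \cite{LS}, and iterated half-products of primitive elements are used in the same way in \cite{Foissy}.

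\begin{theo}[Chapoton]
Let $A$ be a graded connected shuffle bialgebra, and let $B$ be a homogeneous basis of the space $P$ of its primitive elements. Then $A$ and $Sh(B)$ are isomorphic shuffle bialgebras.
\end{theo}

\begin{proof}
For $b\in P$ and $y\in A$, the relation (\ref{compat}) gives
\begin{equation}\label{prim}
\Delta(b\prec y)=\un\otimes(b\prec y)+(b\prec y')\otimes y'',
\end{equation}
the case $y=\un$ being the primitivity of $b$. We first show that the map $\mu:P\otimes A\to A_+$, $b\otimes y\mapsto b\prec y$, is bijective. Let $\Delta_i$ be the component of $\Delta$ with values in $A_i\otimes A$, and let $P_i=P\cap A_i$. By (\ref{prim}), for $t\in P_i\otimes A$,
\begin{equation}\label{triang}
\Delta_j\mu(t)=0\quad(0<j<i),\qquad \Delta_i\mu(t)=t.
\end{equation}
So the first nonzero component of an element $t$ of $\bigoplus_iP_i\otimes A$ is of the form $\Delta_i\mu(t)$, and $\mu$ is injective.

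Fix $n\geq1$, and let $L_i$ be the space of those $x\in A_n$ with $\Delta_j(x)=0$ for $0<j<i$. Then $L_1=A_n$, and $L_{n+1}=0$ since $\Delta_n(x)=x\otimes\un$. For $x\in L_i$ and $0<j<i\leq n$, coassociativity gives
$$(\Delta_j\otimes Id)\Delta_i(x)=(Id\otimes\Delta_{i-j})\Delta_j(x)=0.$$
Hence $\Delta_i(x)\in P_i\otimes A_{n-i}$, and $x-\mu\Delta_i(x)\in L_{i+1}$ by (\ref{triang}). By descending induction on $i$, each $L_i$ lies in the image of $\mu$. So $\mu$ is surjective.

Define $\psi:Sh(B)\to A$ by $\psi(\un)=\un$ and $\psi(bw)=b\prec\psi(w)$, for $b\in B$ and a word $w$. On $Sh_+(B)=P\otimes Sh(B)$ we have $\psi=\mu\circ(Id\otimes\psi)$, so $\psi$ is bijective by induction on the degree. Deconcatenation satisfies $\Delta(bw)=\un\otimes bw+bw'\otimes w''$, so (\ref{prim}) and induction on the length show that $\psi$ is a coalgebra map. Finally, for a nonempty word $z$, induction on the total length gives
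$$\psi(bw)\prec\psi(z)=b\prec\bigl(\psi(w)\shuffle\psi(z)\bigr)=b\prec\psi(w\shuffle z)=\psi(bw\prec z).$$
Thus $\psi$ is an isomorphism of shuffle bialgebras.
\end{proof}

\end{document}
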